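\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{dfn-plain}{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\sO}{\mathscr O}
\newcommand{\dd}{\mathrm d}
\newcommand{\rd}[1]{\lfloor #1 \rfloor}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}

\title[Logarithmic extension on log canonical surfaces]
{Logarithmic extension on log canonical surfaces \\ via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

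\begin{document}

\begin{abstract}
Graf proved that on a log canonical surface pair over a perfect field of
characteristic $p \ge 7$, reflexive logarithmic forms have at most logarithmic
poles on every birational model. We give a short proof that takes place on a
single log resolution. It rests on the negative definiteness of the
intersection form and on the residue theorem for the projective line. It does
not use the Minimal Model Program, the classification of log canonical
singularities, finite covers or the Frobenius morphism.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A differential form on the smooth locus of a normal variety is a rational form
on each birational model, and one would like to control its poles along the
exceptional divisors. We use the terminology of~\cite{Gra21}.

\begin{dfn-plain}[Logarithmic extension]
Let $X$ be a normal variety and $D$ a $\Q$-divisor on $X$ with coefficients in
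$[0,1]$. The pair $(X,D)$ \emph{satisfies the Logarithmic Extension Theorem} if
the inclusion
\[ \pi_* \Omega_Y^{[q]} \big( \log ( \pi_*^{-1} \rd D + E ) \big)
   \subset \Omega_X^{[q]} \big( \log \rd D \big) \]
is an equality for all $1 \le q \le \dim X$ and all proper birational morphisms
$\pi \colon Y \to X$ with $Y$ normal. Here $E$ is the reduced exceptional
divisor of $\pi$.
\end{dfn-plain}

Complex log canonical pairs have this property, by Greb, Kebekus, Kov\'acs and
Peternell~\cite[Thm.~1.5]{GKKP11}. This article gives an elementary proof of
Graf's counterpart for surfaces in positive
characteristic~\cite[Thm.~1.2]{Gra21}.

\begin{thm}[Graf] \label{main}
Over a perfect field $k$ of characteristic $p \ge 7$, every log canonical
surface pair $(X,D)$ satisfies the Logarithmic Extension Theorem.
\end{thm}

We know of two earlier methods of proof. Both go through the list of log
canonical surface singularities.
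\begin{itemize}
\item Graf factors a resolution by the Minimal Model Program. He builds residue
and restriction sequences on the singular intermediate surfaces by means of
index one covers, and then checks for each type of dual graph that the indices
he needs are prime to $p$. Kawakami and Sato extend this method to imperfect
residue fields~\cite[Thm.~D]{KS25}.
\item Kawakami~\cite[Thm.~A]{Kaw24} proves a stronger vanishing theorem of
Steenbrink type. He uses tame Galois covers to reduce to toric or Gorenstein
singularities, and treats the latter by results of Hirokado and Wahl.
\end{itemize}
The proof below works with one smooth surface and one line bundle on it, and it
treats all dual graphs at once. It quotes only the textbook facts recalled in
Section~\ref{sec notation}. The bound on the characteristic comes from the
inequality $\frac12 + \frac13 + \frac17 < 1$. We do not recover the more general
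statements of~\cite{Kaw24, KS25}.

\subsection*{Relation to $F$-singularities}

Building on his criterion in terms of the Cartier operator~\cite{Kaw22},
Kawakami has recently proved logarithmic extension without classification for
$F$-pure surface pairs and for $F$-injective
surfaces~\cite[Thms.~A and~C]{Kaw26}. These results hold for all $p$, but they
do not contain Theorem~\ref{main}. For instance, cones over supersingular
elliptic curves are not $F$-injective, and the rational log canonical
singularities of type $(3,3,3)$ are not $F$-pure when
$p \equiv 2 \bmod 3$~\cite[Thm.~1.2]{Hara98}.

\subsection*{Outline of proof}

Take a log resolution $Y$ with reduced boundary $B$. A reflexive $1$-form is a
rational section of $\Omega_Y^1(\log B)$, and we must show that its divisor $L$
is effective. The residue sequence gives $L \cdot C \le 0$ for all exceptional
curves $C$, except possibly for the \emph{forks}, by which we mean the curves
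$Q$ with $(K_Y+B) \cdot Q > 0$. On a fork, $L$ can have degree up to
$(K_Y+B) \cdot Q$.

This excess is cancelled by the \emph{twigs}, the chains of rational curves that
hang off the fork. If $L \cdot Q > 0$, the residue theorem forces $L$ to be
negative somewhere on every twig at $Q$ whose determinant $d$ is prime to $p$.
Suitably weighted, such a twig contributes at most $-1/d$
(Section~\ref{sec residues}). Log canonicity implies that the twigs with
$d \le 6$ already contribute enough (Section~\ref{sec twigs}).

\subsection*{Origin of the ideas}

Lemma~\ref{dichotomy} is the snc case of the argument
in~\cite[Sec.~6]{Gra21}, so in the absence of forks our proof is essentially
Graf's. Twigs and their weights come from the theory of open
surfaces~\cite{Fuj82, Miy01}. Inequality~\eqref{all twigs} is familiar from the
numerical study of log canonical singularities~\cite[Sec.~3.3]{Kol13}, and it
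corresponds to the bound on the different used in~\cite{Gra21}.
Lemma~\ref{residue formula} is a form of the Camacho--Sad formula~\cite{CS82};
see~\cite[Sec.~2.4]{FMST26} for arbitrary characteristic. Druel applied that
formula to the Lipman--Zariski problem~\cite{Dru14}, and the same relation
between residues and intersection numbers is used in~\cite[Sec.~8]{Gra21} to
remove logarithmic poles. Our contribution is to apply it to the leading term of
a form with poles of any order. This gives Proposition~\ref{degree}, which
replaces the contractions and covers of the earlier proofs.

\section{Notation and conventions} \label{sec notation}

\subsection*{Pairs and forms}

For singularities of pairs we follow~\cite[Def.~2.8]{Kol13}. We write $\rd D$
and $\{D\}$ for the integral and fractional parts of $D$, and $\mult_C D$ for
the coefficient of a prime divisor $C$ in $D$. The sheaf
$\Omega_X^{[q]}(\log \rd D)$ is the push-forward of the sheaf of logarithmic
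$q$-forms from the snc locus of $(X, \rd D)$. A rational form is a section of it
if and only if this is true at all points of codimension one.

\subsection*{Standard facts}

We use the following results over an algebraically closed field.
\begin{itemize}
\item A normal surface with a reduced divisor has a log resolution that is an
isomorphism over the snc locus (\cite{Lip78}, \cite[V.3.9]{Har77}). A smooth
rational curve of self-intersection $-1$ on a smooth surface can be contracted
to a smooth point~\cite[V.5.7]{Har77}.
\item A resolution of a normal surface has connected
fibres~\cite[III.11.4]{Har77}, and the intersection matrix of its exceptional
curves is negative definite~\cite[Lemma~3.40]{KM98}.
\item The residues of a rational $1$-form on a smooth projective curve add up to
zero~\cite[III.7.14.2]{Har77}.
\end{itemize}

\subsection*{The resolution}

The following notation is in force until the end of
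Section~\ref{sec residues}.

\begin{setup} \label{setup}
The field $k$ is algebraically closed of any characteristic $p > 0$. We are
given a log canonical surface pair $(X,D)$ with $X$ affine, and a closed point
$o \in X$ outside of which $(X, \rd D)$ is snc. Among the log resolutions
$\pi \colon Y \to X$ of $(X, \rd D)$ that are isomorphisms over
$X \setminus \{o\}$, we fix one with the fewest exceptional curves. Its reduced
exceptional divisor $E$ is connected or empty, and
$B \coloneqq \pi_*^{-1} \rd D + E$ is snc. For an exceptional curve $C$ of genus
$g(C)$ that meets $B - C$ in $\beta(C)$ points, we put
\begin{equation} \label{adjunction}
\lambda(C) \coloneqq (K_Y + B) \cdot C = 2g(C) - 2 + \beta(C).
\end{equation}
For an exceptional curve $P$, we let $P^*$ be the exceptional $\Q$-divisor with
$P^* \cdot P = -1$ and $P^* \cdot C = 0$ for all other exceptional curves $C$.
\end{setup}

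\begin{lem}[Negativity] \label{negativity}
Let $M$ be a $\Q$-divisor on $Y$ with $\pi_* M \ge 0$. If $M$ is not effective,
there is an exceptional curve $C$ with $\mult_C M < 0$ and $M \cdot C > 0$.
Moreover, for every exceptional curve $P$ the divisor $P^*$ is effective, and
\begin{align}
M \cdot P^* & \ge - \mult_P M, \label{test} \\
(K_Y + B) \cdot P^* & \le 0. \label{lc}
\end{align}
\end{lem}

\begin{proof}
Write $M = M_+ - M_-$ with $M_\pm$ effective and without common components. Then
$M_-$ is exceptional. If it is nonzero, then $M \cdot M_- \ge -M_-^2 > 0$, which
gives the first claim. Applied to $P^*$, that claim shows $P^* \ge 0$. So $P^*$
meets every non-exceptional curve non-negatively, and~\eqref{test} follows.
Finally, as $(X,D)$ is log canonical,
\[ K_Y + B = \pi^*(K_X + D) + A - \pi_*^{-1} \{D\} \]
with $A$ effective and exceptional. Hence
$(K_Y + B) \cdot P^* \le - \mult_P A \le 0$.
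\end{proof}

\section{Forks and twigs} \label{sec twigs}

We call an exceptional curve $C$ a \emph{fork} if $\lambda(C) > 0$, and a
\emph{leaf} if $\lambda(C) < 0$. In this section we assume that there is at
least one fork.

\begin{lem}[Twigs] \label{twigs}
Every leaf $T_1$ is the first member of a chain $T = T_1 + \dots + T_n$ of
rational exceptional curves, with $\lambda(T_1) = -1$ and $\lambda(T_i) = 0$ for
$i \ge 2$, that meets $B - T$ in a single point, where $T_n$ crosses a fork $Q$.
Different leaves give disjoint chains, and $T_i^2 \le -2$ for all $i$.
\end{lem}

\begin{proof}
As $E$ is connected and contains a fork, every exceptional curve that is not a
fork has $\beta \ge 1$. By~\eqref{adjunction}, it is rational and
$(\beta, \lambda)$ is $(1,-1)$ or $(2,0)$. Now walk along $B$, starting from
$T_1$. As long as we meet exceptional curves with $\lambda = 0$, there is exactly
one way to go on, and it leads to a new curve. We cannot reach a second leaf or
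a non-exceptional curve, since $E$ would then have a connected component without
forks. So we reach a fork. The chain $T$ traversed before it is a connected
component of the divisor obtained from $B$ by omitting all forks, and it
contains only one leaf. This gives disjointness.

Each $T_i$ meets at most two other components of $B$, once each. If
$T_i^2 = -1$, contracting $T_i$ would keep the boundary snc, against the choice
of $\pi$.
\end{proof}

\begin{dfn}[Weights] \label{weights}
We call such a chain $T$ a \emph{twig at $Q$}. Put $T_{n+1} \coloneqq Q$ and
$b_i \coloneqq -T_i^2$, and consider the recurrence
\begin{equation} \label{recurrence}
c_0 = 0, \qquad c_{i-1} - b_i c_i + c_{i+1} = 0 \quad (1 \le i \le n).
\end{equation}
Let $(d_i)$ be the integer solution with $d_1 = 1$. Every solution, in $\Q$ or
in $k$, satisfies $c_i = d_i c_1$. Since $b_i \ge 2$, the $d_i$ increase
strictly, so the \emph{determinant} $d(T) \coloneqq d_{n+1}$ is at least $2$. We
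set
\[ F_T \coloneqq \frac1{d(T)} \sum_{i=1}^n d_i T_i
   \qquad \text{and} \qquad
   \wh Q \coloneqq Q + \sum_{T \text{ at } Q} F_T. \]
\end{dfn}

\begin{lem}[Decomposition] \label{decomposition}
For every fork $P$, we have
\[ P^* = \sum_{Q \text{ fork}} h_Q \, \wh Q + R, \]
where $h_Q \ge 0$, $h_P > 0$, and $R$ is an effective combination of exceptional
curves with $\lambda = 0$.
\end{lem}

\begin{proof}
Put $h_C \coloneqq \mult_C P^* \ge 0$. Then $h_P = -(P^*)^2 > 0$. For a twig $T$
at $Q$, the equations $P^* \cdot T_i = 0$ say that the numbers $h_{T_i}$
solve~\eqref{recurrence}. Thus $h_{T_i} = d_i h_{T_1}$ and $h_Q = d(T) h_{T_1}$,
so the part of $P^*$ supported on $T$ is $h_Q F_T$. The remainder $R$ contains
neither forks nor leaves.
\end{proof}

\begin{prp}[Forks have enough twigs] \label{enough twigs}
Every fork $P$ satisfies
\[ \lambda(P) \le \sum_{\substack{T \text{ at } P \\ d(T) \le 6}} \frac1{d(T)}. \]
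\end{prp}

\begin{proof}
For any fork $Q$, Lemma~\ref{twigs} gives
\[ (K_Y + B) \cdot \wh Q = \lambda(Q) - \sum_{T \text{ at } Q} \frac1{d(T)}, \]
and the sum has at most $\beta(Q) \le \lambda(Q) + 2$ terms, each at most
$\frac12$. If $Q \ne P$, one of the $\beta(Q)$ points on $Q$ does not lie on a
twig, because $Q$ is connected to $P$ in $E$. There are then at most
$\lambda(Q) + 1 \le 2 \lambda(Q)$ terms, and so $(K_Y + B) \cdot \wh Q \ge 0$.
By~\eqref{lc} and Lemma~\ref{decomposition}, it follows that
$(K_Y + B) \cdot \wh P \le 0$, that is,
\begin{equation} \label{all twigs}
\lambda(P) \le \sum_{T \text{ at } P} \frac1{d(T)}.
\end{equation}
We are done unless some twig at $P$ has determinant at least $7$. In that case
$\lambda(P) \le \frac12 (\lambda(P) + 1) + \frac17$, so $\lambda(P) = 1$. The
other terms of~\eqref{all twigs}, of which there are at most two, add up to at
least $\frac67 > \frac12 + \frac13$. They must therefore be $\frac12$ and
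$\frac12$, and their sum is $\lambda(P)$.
\end{proof}

\section{Residues along twigs} \label{sec residues}

Let $\sigma$ be a nonzero rational $1$-form on $Y$, and let $L$ be its divisor
as a rational section of the vector bundle $\Omega_Y^1(\log B)$. This means that
$\mult_C L$ is the smallest order along $C$ of a coefficient of $\sigma$ in a
local frame. Multiplication by $\sigma$ is a map
\[ s \colon \sO_Y(L) \longrightarrow \Omega_Y^1(\log B) \]
whose restriction to every curve is nonzero. We will prove the following
estimate.

\begin{prp}[Degree at a fork] \label{degree}
Every fork $Q$ satisfies
\[ L \cdot \wh Q \le \max \Bigg\{ 0, \ \lambda(Q) -
   \sum_{\substack{T \text{ at } Q \\ p \,\nmid\, d(T)}} \frac1{d(T)} \Bigg\}. \]
\end{prp}

\subsection{Residues on a single curve}

Let $C$ be an exceptional curve and $\Delta \coloneqq (B - C)|_C$. Near a point
of $C$, choose coordinates $x, y$ with $C = \{ x = 0 \}$ such that $B$ is
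$\{ x = 0 \}$ or $\{ xy = 0 \}$. A frame of $\Omega_Y^1(\log B)$ is given by
$\dd x / x$ together with $\dd y$ or $\dd y / y$, respectively. The coefficient
of $\dd x / x$ defines the residue map in the usual exact sequence
\[ 0 \longrightarrow \Omega_C^1(\log \Delta) \longrightarrow
   \Omega_Y^1(\log B) \big|_C \xrightarrow{\ \res_C \ } \sO_C
   \longrightarrow 0. \]

\begin{lem}[Degree on a curve] \label{dichotomy}
If $\res_C \circ s \ne 0$, then $L \cdot C \le 0$. If $\res_C \circ s = 0$, then
$L \cdot C \le \lambda(C)$. In particular, $L \cdot C \le 0$ unless $C$ is a
fork.
\end{lem}

\begin{proof}
The line bundle $\sO_Y(L)|_C$ has a nonzero map to $\sO_C$ in the first case. In
the second case it has a nonzero map to $\Omega_C^1(\log \Delta)$, which has
degree $\lambda(C)$.
\end{proof}

\begin{lem}[Residue formula] \label{residue formula}
Let $\tau$ be a global section of $\Omega_Y^1(\log B)|_C$, and put
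$r \coloneqq \res_C \tau \in k$. For $z \in \Delta$, let $r_z \in k$ be the
residue of $\tau(z)$ along the other component of $B$ through $z$. Then
\[ r \, C^2 + \sum_{z \in \Delta} r_z = 0 \quad \text{in } k. \]
\end{lem}

\begin{proof}
Choose a rational function $f$ on $Y$ with $\Div f = C + N$, where $C$ is not a
component of $N$. Then $N \cdot C = -C^2$. The rational section
$\eta \coloneqq \tau - r \, (\dd f / f)|_C$ is killed by $\res_C$, so it is a
rational $1$-form on $C$. Near a point $z \in C$, write $f = xu$ and
$\bar u \coloneqq u|_C$. Then
\[ \eta = \Big( \tau - r \, \frac{\dd x}x \Big) - r \, \frac{\dd \bar u}{\bar u}. \]
The form in parentheses has residue $r_z$ at $z$ if $z \in \Delta$, and is
regular at $z$ otherwise. The residue of $\dd \bar u / \bar u$ is the order of
$\bar u$ at $z$, which is the local intersection number of $N$ and $C$. The
residue theorem for $\eta$ now reads $\sum r_z - r \, (N \cdot C) = 0$.
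\end{proof}

\subsection{Proof of Proposition~\ref{degree}}

By Lemma~\ref{dichotomy}, $L$ has degree at most zero on every component of a
twig. If $\res_Q \circ s \ne 0$, the same holds on $Q$, and so
$L \cdot \wh Q \le 0$. Assume from now on that $\res_Q \circ s = 0$. Then
$L \cdot Q \le \lambda(Q)$, and it is enough to show that
\[ L \cdot F_T \le - \frac1{d(T)} \]
for every twig $T = T_1 + \dots + T_n$ at $Q$ with $p \nmid d(T)$.

Suppose this fails. The $L \cdot T_i$ are non-positive integers and $d_i \ge 1$,
so $L \cdot T_i = 0$ for all $1 \le i \le n$. Since $T$ is a chain of smooth
rational curves, $\sO_Y(L)|_T$ is then trivial. Let $\tau$ be the image under
$s$ of a generator. It is a global section of $\Omega_Y^1(\log B)|_T$. Put
\[ r_i \coloneqq \res_{T_i} \big( \tau|_{T_i} \big) \in k \quad (1 \le i \le n),
   \qquad r_0 \coloneqq r_{n+1} \coloneqq 0. \]
Because $\res_Q \circ s = 0$, the number $r_{n+1}$ is the residue along $Q$ of
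the value of $\tau$ at $T_n \cap Q$. So Lemma~\ref{residue formula}, applied to
each $T_i$, says that the $r_i$ solve~\eqref{recurrence} in $k$. Therefore
\[ d(T) \, r_1 = r_{n+1} = 0. \]
As $p \nmid d(T)$, we get $r_1 = 0$, that is, $\res_{T_1} \circ s = 0$.
Lemma~\ref{dichotomy} now yields $L \cdot T_1 \le \lambda(T_1) = -1$, a
contradiction. \qed

\section{Proof of Theorem~\ref{main}} \label{sec proof}

Let $\sigma$ be a nonzero section of $\Omega_X^{[q]}(\log \rd D)$ over an open
set $U \subset X$, where $q \in \{1, 2\}$. Let $Y' \to X$ be proper and
birational with $Y'$ normal, and let $G \subset Y'$ be an exceptional prime
divisor lying over a point $o \in U$. We must show that $\sigma$ is logarithmic
at the generic point of $G$.

\subsection*{Step 1: Reduction to one resolution}

Since $k$ is perfect, base change to $\bar k$ preserves normality, reduced
divisors and discrepancies. Regularity of a rational section of a vector bundle
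can be tested after this base change. Treating connected components separately,
we may thus assume that $k = \bar k$. After replacing $X$ by a small affine
neighbourhood of $o$ in $U$, we are in Setup~\ref{setup}.

It suffices to prove that $\sigma$ is a regular section of $\Omega_Y^q(\log B)$.
Indeed, as $\pi$ is proper, the discrete valuation ring $\sO_{Y',G}$ dominates a
local ring of $Y$. So $\sigma$ is then an $\sO_{Y',G}$-linear combination of
wedge products of forms $\dd f / f$ with $f \in k(X)^\times$. Writing
$f = u t^m$ with $u$ a unit and $t$ a uniformizer of $\sO_{Y',G}$, we see that
$\dd f / f = \dd u / u + m \, \dd t / t$ is logarithmic along $G$.

Let $L$ be the divisor of $\sigma$ as a rational section of
$\Omega_Y^q(\log B)$. We know that $\pi_* L \ge 0$, and it remains to prove that
$L \ge 0$.

\subsection*{Step 2: Two-forms}

Here $L \sim K_Y + B$. For every exceptional curve $P$,
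inequalities~\eqref{test} and~\eqref{lc} give
$\mult_P L \ge - L \cdot P^* \ge 0$.

\subsection*{Step 3: One-forms}

Suppose that $L$ is not effective. By Lemma~\ref{negativity}, there is an
exceptional curve $P$ with $\mult_P L < 0$ and $L \cdot P > 0$. By
Lemma~\ref{dichotomy}, it is a fork. Since $p \ge 7$, a determinant $d(T) \le 6$
is prime to $p$. Propositions~\ref{enough twigs} and~\ref{degree} therefore give
$L \cdot \wh Q \le 0$ for every fork $Q$. Decompose $P^*$ as in
Lemma~\ref{decomposition}. As $R$ contains no fork, we also have
$L \cdot R \le 0$. Using~\eqref{test}, we arrive at the contradiction
\[ 0 < - \mult_P L \le L \cdot P^*
     = \sum_{Q \text{ fork}} h_Q \, L \cdot \wh Q + L \cdot R \le 0. \]
This proves Theorem~\ref{main}. \qed

\section{Sharpness of results} \label{sec sharp}

Graf showed that Theorem~\ref{main} is false for $p = 2, 3, 5$.
Proposition~\ref{degree} still holds in these characteristics, and his
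counterexamples attain its bound.

\begin{exm}[The $E_8$ singularity]
Let $o \in X$ be a rational double point of type $E_8$, and let $D = 0$. There
is a single fork $Q$. It has $\lambda(Q) = 1$ and carries three twigs, of
determinants $2$, $3$ and $5$. Since
\[ \wh Q \cdot Q = -2 + \tfrac12 + \tfrac23 + \tfrac45 = - \tfrac1{30}, \]
we have $Q^* = 30 \, \wh Q$. By~\eqref{test} and Proposition~\ref{degree}, the
divisor $L$ of any nonzero reflexive $1$-form satisfies
\[ - \mult_Q L \le
\begin{cases}
30 \, \big( 1 - \frac13 - \frac15 \big) = 14, & p = 2, \\[.5ex]
30 \, \big( 1 - \frac12 - \frac15 \big) = 9, & p = 3, \\[.5ex]
30 \, \big( 1 - \frac12 - \frac13 \big) = 5, & p = 5.
\end{cases} \]
On the surface $z^2 + x^3 + y^5 = 0$, the fork is the divisor along which
$x, y, z$ vanish to orders $10, 6, 15$. The computation
in~\cite[Ex.~10.1]{Gra21} shows that the reflexive forms $y^{-4} \dd x$,
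$z^{-1} \dd y$ and $z^{-1} \dd x$, in characteristics $2$, $3$ and $5$
respectively, have poles of order exactly $14$, $9$ and $5$ along this divisor.
\end{exm}

\end{document}
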